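# Two resonant impurities in a Bose-Einstein condensate: the many-boson Efimov attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two heavy particles that share one resonant boson attract each other as $1/r^2$. This Efimov potential is commonly taken to describe two nearby resonant impurities in a Bose-Einstein condensate as well. This Letter proves that the ground state obeys a different law. At distances large compared with the interaction range $r_0$ and small compared with the boson spacing, two static impurities at unitarity interact through $-\hbar^2\ln(r/r_0)/(\pi mr^2)$, where $m$ is the boson mass. The coefficient is independent of the boson-boson repulsion, provided that it is nonzero. The proof gives matching upper and lower bounds for the full many-body Hamiltonian, holds in the thermodynamic limit, and covers both sides of the resonance. The corresponding Born-Oppenheimer levels do not form a geometric series.

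---

Impurities in a Bose-Einstein condensate deform the gas around them and become Bose polarons [1,2]. The overlap of two deformations produces a force, which has the Yukawa form at weak coupling. Following work by Zinner [3], Naidon [4] extended this force to resonant coupling with a wave function containing at most one Bogoliubov excitation. At short distance he found the Efimov attraction [5,6] of a single boson,

$$
V_{\rm Ef}(r)=-\frac{\hbar^2}{2m}\frac{W(1)^2}{r^2},\qquad W(1)\approx0.567, \tag{1}
$$

where $W$ is the Lambert function.

A condensate, however, can supply any number of bosons. Without mutual repulsion, each adds another copy of Eq. (1) [7], and the energy is unbounded below. Later studies treated bipolarons diagrammatically and by Monte Carlo methods [8], or included the repulsion through Gross-Pitaevskii theory [9–11]. Yegovtsev and Gurarie [10] derived the Yukawa tail at unitarity and left the short-distance problem open. Drescher, Salmhofer and Enss [11] found numerically that a nonlocal mean-field potential approaches Eq. (1), and proposed that one bound boson blocks the others. These mean-field theories omit a correlation discovered for a single static impurity by Shi, Yoshida, Parish and Levinsen [12]: near resonance, the repulsion among a fixed number of bound bosons vanishes as the inverse of a logarithm. Related logarithms appear in the energy of a single polaron [13].

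The present work obtains the short-distance potential without truncating the number of excitations or making a mean-field approximation. At unitarity it is

$$
V(r)\simeq-\frac{\hbar^2}{\pi m}\,\frac{\ln(r/r_0)}{r^2}. \tag{2}
$$

This exceeds Eq. (1) by the unbounded factor $1.98\ln(r/r_0)$. The law is first proved for an arbitrary number of bosons in vacuum, and then in the gas. An effective theory, for which no error bound is claimed, then fixes the scale of the logarithm and connects Eq. (2) to the Yukawa regime. The bound states are discussed last.

Consider two static impurities at $\mathbf X_{1,2}=\pm\mathbf r/2$. In units where $\hbar^2/2m=r_0=1$, the Hamiltonian of $N$ bosons is

$$
H_N=\sum_{i=1}^N\Big[-\nabla_i^2+\sum_{j=1,2}U(\mathbf x_i-\mathbf X_j)\Big]+\sum_{i<k}U_B(\mathbf x_i-\mathbf x_k). \tag{3}
$$

This is the model of Refs. [4,11] for infinite impurity mass. Both potentials are radial and vanish beyond unit distance. The following is assumed.

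* $U_B\ge0$, and $U_B$ exceeds a positive constant near the origin. A hard core is allowed.
* $U$ is bounded and close to its first resonance. Precisely, its zero-energy solution, normalised to $\varphi(s)=1/s-1/a$ for $s\ge1$, satisfies $C_0^{-1}\le\varphi\le C_0$ for $s\le1$.
* The scattering length satisfies $r/|a|\le C_0$, which includes $a=\infty$.

Here $C_0$ is any fixed number. All constants in the error bounds depend only on $C_0$ and $U_B$. Write $y_+=\max(y,0)$ and

$$
\lambda=\ln r,\qquad g=\frac{\pi}{2\lambda},\qquad \delta=\lambda^{-1/6},\qquad t(\kappa)=\frac1a-\kappa+\frac{e^{-\kappa r}}{r}. \tag{4}
$$

The mechanism is as follows. With $s_j=|\mathbf x-\mathbf X_j|$, place the bosons in the orbital

$$
\psi_\kappa=\frac{e^{-\kappa s_1}}{s_1}+\frac{e^{-\kappa s_2}}{s_2}. \tag{5}
$$

Near either impurity, the number of bosons per unit radial length is a constant, $\nu=N\kappa/(1+e^{-\kappa r})$. The one-body energy is $-N\kappa^2-2\nu t(\kappa)$. The radial coordinates of two bosons span a quarter plane, and their repulsion acts mainly at its corner. As in two-dimensional scattering, the pair avoids this corner at a cost proportional to $g$, whatever the strength of the repulsion. This is the inverse logarithm of Ref. [12]. It adds $g\nu^2/2$ per impurity, and the optimum is $\nu=t/g$.

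Appendices A and B prove that this picture is asymptotically exact. *For sufficiently large $r$, and uniformly in $N$, the lowest energy of Eq. (3) in infinite space is*

$$
E_N(r)=-\min_{\kappa\ge0}\Big[N\kappa^2+\frac{t(\kappa)_+^2}{g}\Big]+O\Big(\frac{\delta\lambda}{r^2}\Big). \tag{6}
$$

At unitarity the first term dominates once $N\gg\delta\lambda$. For $N\ll\lambda$ the minimum lies near the root of $t(\kappa)$, which gives $N$ times Eq. (1). For $N\gg\lambda$ it moves to $\kappa r\ll1$, and the energy saturates at Eq. (2). Blocking therefore sets in only when of order $\ln r$ bosons are bound.

To describe the condensate, take a periodic cube and a chemical potential $\mu>0$. Let $\Omega=\min_N(E_N-\mu N)$ in this cube, and let $\Omega_0$ be its value without impurities. The energy of the pair is $E(r)=\Omega-\Omega_0$. If $E^{(1)}$ is the same quantity for one impurity, the mediated potential is $V(r)=E(r)-2E^{(1)}$. Define

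$$
\xi=\mu^{-1/2},\qquad L=(\lambda/\mu)^{1/3}.
$$

A dilute gas of density $n$ and scattering length $a_B$ has $\mu\simeq8\pi na_B$ [14,15]. Thus $\xi$ is the coherence length, and $L$ is of the order of $\lambda^{1/3}$ times the boson spacing.

The main result, proved in Appendix C, is the following. *For sufficiently large $r$ and sufficiently small $r/L$, in every cube of side at least $2\xi$,*

$$
V(r)=-\frac{2\ln r}{\pi}\left[\Big(\frac1r+\frac1a\Big)_+^2-\Big(\frac1a\Big)_+^2+\frac{O(\delta+r/L)}{r^2}\right]. \tag{7}
$$

*The first two terms give $E(r)$ and $-2E^{(1)}$ separately, with the same error.*

The error is independent of the volume, so Eq. (7) holds in the thermodynamic limit. At $1/a=0$ it is Eq. (2). For $a<0$ the enhanced attraction ends at $r=|a|$. For $a>0$ it contains the Coulomb-like term $-4\ln r/(\pi ar)$. On that side the leading term of $E(r)$ approaches twice the single-polaron energy as $r/a$ grows, a property that the one-excitation ansatz lacks [4].

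Equation (7) does not fix the length inside the logarithm, or the potential at $r\gtrsim L$. Appendix D addresses both by a formal expansion in $g$. At one loop, the unitary potential at vanishing density is

$$
V(r)\simeq-\frac{2}{\pi r^2}\ln\frac{r}{r_*},\qquad r_*=e^{\gamma+J}\ell. \tag{8}
$$

Here $\ell$ is the three-body parameter of two bosons and one impurity, $\gamma$ is Euler's constant, and $J$ is the universal integral (D3). At finite density, the leading order is

$$
E(r)\simeq\min_A\Big[gA^4-2\,t(\sqrt2/\xi)\,A^2-8\sqrt{\pi n}\,A\Big], \tag{9}
$$

with $\lambda$ now evaluated at the smallest of $r$, $|a|$ and $n^{-1/3}$. This expression has three simple limits.

* Without its last term, it gives the proved short-distance energy.
* At weak attraction the quartic term is negligible, and $V=-8\pi na^2e^{-\sqrt2r/\xi}/r$. This is the exact perturbative result [4].
* At unitarity and $r\gg L$, it gives $V=-2(4\pi n/g^2)^{1/3}e^{-\sqrt2r/\xi}/r$. This becomes the tail of Ref. [10] if $g$ is replaced by its mean-field value $2a_B\int_0^\infty s^2\varphi^4ds$.

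Equation (9) omits the two-phonon force that dominates far beyond $\xi$ [16].

The logarithm changes the bipolaron spectrum. Give the impurities a mass $M$, and use the unitary potential $\inf_NE_N(r)$ in the Born-Oppenheimer equation, with a wall at short distance. For angular momentum $l$ and energy $\varepsilon<0$, a reduced radial function $\sqrt r\,f(\lambda)$ obeys

$$
f''+\Big[\frac{M}{\pi m}\lambda\,\big(1+O(\delta)\big)-\big(l+\tfrac12\big)^2-\frac{M}{2m}|\varepsilon|e^{2\lambda}\Big]f=0.
$$

The bracket changes sign at $Y\simeq\frac12\ln(1/|\varepsilon|)$. By Sturm comparison, the number of levels below $\varepsilon$ is asymptotic to $\pi^{-1}\int_0^Y(M\lambda/\pi m)^{1/2}d\lambda$. The $p$-th level therefore satisfies

$$
\ln\frac1{|\varepsilon_p|}\simeq\pi\Big(\frac{18m}{M}\Big)^{1/3}p^{2/3}\qquad(p\to\infty) \tag{10}
$$

in every partial wave. The ratio of successive energies tends to one, whereas Eq. (1) gives a geometric series. In a condensate, Eq. (10) concerns levels much smaller in size than $L$.

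Two limitations matter for experiments. First, the approach to Eq. (2) is logarithmically slow, so it does not exclude values close to Eq. (1) at the moderate $r/r_0$ of Ref. [11]. Second, the proofs concern static impurities. Recoil produces a weak Efimov effect between two bosons and one impurity [12], whose period in $\ln r$ is of order $M/m$. For mobile impurities, Eqs. (2) and (10) are therefore expected to apply only when $1\ll\lambda\ll M/m$.

In conclusion, the short-distance attraction between two static resonant Bose polarons is carried by a number of bosons that grows logarithmically with their separation. Its leading term is universal, and it breaks the scale invariance of the Efimov potential. The most direct test would be the energy of two pinned impurities, for which $r^2V(r)$ is asymptotically linear in $\ln r$, with slope $-\hbar^2/\pi m$.

## Appendix

In Appendices A–C, $r$ is large and wave functions are real. The letters $c,C$ denote positive constants that may change from line to line.

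### A. Derivation of the lower bound

The argument adapts the methods of Dyson [14] and of Lieb and Yngvason [15] to the radial motion around an impurity. Set

$$
b=\delta^5r=\frac{r}{\delta\lambda},\qquad d=\delta^2b.
$$

In the ball $s<b$ around one impurity, use the measure $\varphi^2d^3x/4\pi=w(s)\,ds\,d\hat s$, where $d\hat s$ is the normalised angular measure. The weight $w=s^2\varphi^2$ lies between constant multiples of $\min(s^2,1)$, and equals $1+O(\delta^5)$ for $s\ge1$. For $k$ bosons in the ball, define

$$
\mathcal E[f]=\int\Big(\sum_i|\nabla_if|^2+\sum_{i<j}U_B(\mathbf x_i-\mathbf x_j)f^2\Big),\qquad e_k=\inf_f\frac{\mathcal E[f]}{\int f^2},
$$

with the product measure. No boundary condition or symmetry is imposed on $f$.

#### 1. Two bosons near one impurity

Write the two distances from the impurity as $R\cos\theta$ and $R\sin\theta$. The measure is $w_1w_2\,R\,dR\,d\theta\,d\hat s_1d\hat s_2$.

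On the six-dimensional ball $R<2$, the function $\varphi$ is bounded above and below, and $U_B\ge c$ on an open subset. The Poincaré and trace inequalities therefore bound the surface integral of $f^2$ at $R=2$ by $C\mathcal E_{R<2}$. Subscripts on $\mathcal E$ indicate the region of integration.

Let $\langle f^2\rangle_R$ be the integral of $f^2\,d\theta\,d\hat s_1d\hat s_2$ over $\delta<\theta<\pi/2-\delta$ at fixed $R$. The surface measure contains the factor $\sin^2\theta\cos^2\theta$, so

$$
\langle f^2\rangle_2\le C\delta^{-2}\mathcal E_{R<2}.
$$

In this angular range $w_1w_2\ge c\min(1,\delta^2R^2)$, and $w_1w_2=1+O(\delta)$ once $R\sin\delta\ge1$. Hence

$$
\int_2^d\frac{dR}{R\,w_1w_2}\le(1+C\delta)\lambda+C\delta^{-2}.
$$

Apply the Cauchy-Schwarz inequality to $f(R)=f(2)+\int_2^R\partial_Rf$, and use $\delta^{-2}=\delta^4\lambda$. For $2<R<d$ this gives

$$
\langle f^2\rangle_R\le(1+C\delta)\lambda\,\mathcal E_{R<d}.
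$$

Integration over the sector $S=\{\delta d<R<d,\ \delta<\theta<\pi/2-\delta\}$ yields

$$
\mathcal E_{R<d}\ge\beta\int_Sf^2,\qquad \beta=\frac{2(1-C\delta)}{\lambda d^2}. \tag{A1}
$$

#### 2. Any number of bosons near one impurity

Suppose first that $2\le k\le C/\delta$. For each pair, consider the configurations in which that pair has $R<d$ and all other bosons have $s>d$. These sets are disjoint, so Eq. (A1) gives $\mathcal E\ge\beta\int_{\mathcal D}f^2$. Here $\mathcal D$ is the set where one pair lies in $S$ and all other bosons have $s>d$. Normalise the product measure to one. Since $kd/b=O(\delta)$, the measure of $\mathcal D$ is

$$
|\mathcal D|=\frac{k(k-1)}2\,\frac{\pi d^2}{4b^2}\,\big(1+O(\delta)\big).
$$

Take $\|f\|=1$ and write $f=\bar f+f_\perp$, where $\bar f$ is the mean. Then $\|f_\perp\|^2\le Cb^2\mathcal E$. It suffices to check this for one particle, because a product measure has the same spectral gap as its factors. Non-radial components have angular energy at least $2/b^2$. For radial functions, $w(s)\le Cw(s')$ when $s<s'$, and so

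$$
\int_0^b w\,[f(s)-f(b)]^2ds\le Cb^2\int_0^b wf'^2ds.
$$

The triangle inequality on $\mathcal D$ now gives

$$
\sqrt{\mathcal E/\beta}\ge|\mathcal D|^{1/2}|\bar f|-\|f_\perp\|\ge|\mathcal D|^{1/2}-Cb\sqrt{\mathcal E}.
$$

Since $b\sqrt\beta=O(\delta)$, it follows that

$$
(1-\delta)e_k\ge g'\,\frac{k(k-1)}{2b^2},\qquad g'=(1-C\delta)g. \tag{A2}
$$

This implies a bound for **every** $k\ge0$ and every $0\le t\le C/r$:

$$
(1-\delta)e_k\ge\frac{tk}{b}-\frac{t^2}{2g}-\frac{C\delta\lambda}{r^2}. \tag{A3}
$$

To see this, set $k_0=\lceil2+8tb/g\rceil=O(1/\delta)$. For $k\le k_0$, completing the square in Eq. (A2) leaves the constant $-(t+g'/2b)^2/2g'$, and $g/b=O(\delta/r)$. For $k>k_0$, divide the bosons into groups of $k_0$ and drop the repulsion between groups. Then $e_k\ge ke_{k_0}/2k_0$, and Eq. (A2) gives $(1-\delta)e_k\ge tk/b$.

#### 3. Reduction to a one-body problem

Let $\psi_*$ be smooth and positive outside the two balls of radius $b$. Let $P$ be a bounded function, and let $0\le t\le C/r$. Suppose that

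* $P\psi_*\le-\nabla^2\psi_*$ outside the balls, and $P\le r^{-2}$ inside;
* $\partial_s\ln(s\psi_*)+1/a\le t$ on each sphere $s=b$.

Then, for every $N$,

$$
H_N\ge\sum_iP(\mathbf x_i)-\frac{t^2}{g}-\frac{C\delta\lambda}{r^2}. \tag{A4}
$$

From here on, integrals use the ordinary volume and surface measures. To prove Eq. (A4), write $\psi=\varphi f$ inside a ball and integrate by parts:

$$
\int_{s<b}\big(|\nabla\psi|^2+U\psi^2\big)=\int_{s<b}\varphi^2|\nabla f|^2-\Big(\frac1b+\frac1{a-b}\Big)\oint\psi^2. \tag{A5}
$$

Use this identity for each boson and each ball. Divide configuration space according to which bosons lie in which ball, and keep $U_B$ only between bosons in the same ball. Apply Eq. (A3) to a fraction $1-\delta$ of the interior energy of each ball, with $t$ replaced by $t'=t+C_1\delta/r$. This produces the constants in Eq. (A4).

After subtracting $\sum_iP(\mathbf x_i)$, what remains is a sum of one-body forms,

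$$
\int_{\rm out}\big(|\nabla\psi|^2-P\psi^2\big)+\sum_{\rm balls}\Big\{\int\varphi^2\Big[\delta|\nabla f|^2+\Big(\frac{t'}b-P\Big)f^2\Big]-\Big(\frac1b+\frac1{a-b}\Big)\oint\psi^2\Big\}. \tag{A6}
$$

Factoring $\psi_*$ out of $\psi$ and integrating by parts bounds the exterior term below by $(1/b+1/a-t)\sum\oint\psi^2$. For the interior, put $\tau=t'/b-r^{-2}>0$. Along each ray,

$$
\int_1^b(\delta f'^2+\tau f^2)\,ds\ge\sqrt{\delta\tau}\,\tanh\!\Big[(b-1)\sqrt{\tau/\delta}\Big]f(b)^2\ge(1-C\delta)\,\tau b\,f(b)^2,
$$

because $\tau b^2/\delta=O(\delta^4)$. The total coefficient of each surface integral in Eq. (A6) is thus at least $t'-t-C\delta/r$. It is nonnegative for large enough $C_1$, which proves Eq. (A4).

Now choose $\psi_*=\psi_\kappa$ and $P=-\kappa^2$, with $0\le\kappa\le C/r$. On the spheres,

$$
\partial_s\ln(s\psi_\kappa)+1/a=t(\kappa)+O(b/r^2).
$$

The minimiser in Eq. (6) lies in this range of $\kappa$, since $t(\kappa)<0$ beyond it. Equation (A4) therefore gives the lower bound in Eq. (6).

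### B. Derivation of the upper bound

#### 1. Trial state

Set $R_0=\lambda^2$ and $R_1=r/\lambda^2$, and take $0<\kappa\le C/r$. Define an orbital $\psi$ equal to $\varphi(s_j)$ for $s_j<R_1/2$, and to $\psi_\kappa$ where both $s_j>R_1$. In the two shells, interpolate with a smooth radial cutoff on the scale $R_1$.

In these shells $\psi_\kappa-\varphi=t(\kappa)+O(R_1/r^2)$, with gradient $O(r^{-2})$. Consequently $q=(H_1+\kappa^2)\psi/\psi$ vanishes outside the two balls of radius $R_1$, and

$$
|q|\le\frac{C}{rR_1},\qquad \int_{s_j<R_1}q\psi^2=-4\pi t(\kappa)+O(R_1/r^2). \tag{B1}
$$

The second relation follows from Green's identity, $\int\varphi H_1\psi=\oint(\psi\,\partial_s\varphi-\varphi\,\partial_s\psi)$.

Take $\Psi=F\prod_i\psi(\mathbf x_i)$. Here $F$ is the smallest of the numbers

$$
\frac{\ln(R^{(j)}_{ik}/R_0)}{\ln(R_1/R_0)}\quad\text{and}\quad|\mathbf x_i-\mathbf x_k|-1
$$

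over all pairs $i<k$ and both impurities, truncated to $[0,1]$. The variable $R^{(j)}_{ik}$ is the radius $R$ of that pair about impurity $j$. Since $F$ vanishes wherever $U_B$ acts, the trial energy is exactly

$$
-N\kappa^2+\frac{\langle|\nabla F|^2+F^2\sum_iq(\mathbf x_i)\rangle}{\langle F^2\rangle}. \tag{B2}
$$

The averages refer to independent bosons with distribution $\psi^2/\int\psi^2$.

#### 2. Energy of the trial state

Put $\nu=4\pi N/\int\psi^2$ and suppose that $\nu\le C\lambda/r$. Because $F$ is a minimum, $|\nabla F|^2$ is bounded by the sum of the squared gradients of its truncated entries. The logarithmic entries contribute at most

$$
2\cdot\frac{\nu^2}{2}\cdot\frac{\pi/2}{\ln(R_1/R_0)}\,\big(1+O(\lambda^{-2})\big)=g\nu^2+O\Big(\frac{\ln\lambda}{r^2}\Big).
$$

An entry $|\mathbf x_i-\mathbf x_k|-1$ matters only if both bosons are farther than $R_0/2$ from both impurities, since otherwise $F=0$. These entries contribute at most $C\nu^2\int_{s_1,s_2>R_0/2}\psi^4\le C\nu^2/R_0\le C/r^2$.

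The expected number of pairs that make $F<1$ is at most $C\nu^2(R_1^2+1/R_0)\le C/\lambda^2$. Thus $\langle F^2\rangle=1-O(\lambda^{-2})$. Separate the two members of such a pair from the other bosons, which are independent of them. Equation (B1) then gives

$$
\Big\langle(1-F^2)\sum_i|q(\mathbf x_i)|\Big\rangle\le\frac C{\lambda^2}\Big(\frac1{rR_1}+\frac\nu r\Big)\le\frac C{r^2}.
$$

Inserting these estimates in Eq. (B2) yields

$$
E_N\le-N\kappa^2-2\nu t(\kappa)+g\nu^2+\frac{C\ln\lambda}{r^2}. \tag{B3}
$$

If $t(0)>0$, the minimiser in Eq. (6) satisfies $N\kappa/(1+e^{-\kappa r})=t(\kappa)/g$. Also $\int\psi^2=4\pi(1+e^{-\kappa r})/\kappa+O(R_1)$. Hence $\nu=(t/g)[1+O(\lambda^{-2})]$, and Eq. (B3) matches the lower bound. If $t(0)\le0$, it suffices that $E_N\le0$, which follows by spreading the bosons far apart. This proves Eq. (6).

#### 3. A confined cluster

Replace $\psi_\kappa$ by $(\psi_0-2/L)_+$, which is harmonic where it is positive. The same estimates apply with $\kappa=0$ and $t=1/r+1/a-2/L$. Since $\int\psi^2\ge cL$, one can choose $N$ such that $\nu=t/g+O(1/L)$. Take $N=0$ if $t\le0$. This gives a state supported in $|\mathbf x|<L+r/2$, with energy at most

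$$
-\frac1g\Big(\frac1r+\frac1a-\frac2L\Big)_+^2+\frac{C\ln\lambda}{r^2}. \tag{B4}
$$

### C. Derivation of the potential in the condensate

The aim is to separate the cluster from the gas at the distance $L$, at a cost independent of the volume. Note that $L/\xi=(\lambda/L)^{1/2}\ll1$ and $\mu L=\lambda/L^2$.

#### 1. Bounds on the density

The repulsion near the origin makes $E_N/N$ diverge in a fixed cube, so $E_N-\mu N$ has a minimiser. Let $\Psi$ be a corresponding ground state, with density $n(\mathbf x)$. Let $G(\mathbf x_1)$ be a Lipschitz function that vanishes on the impurity potentials.

Combine the identity $\langle G\Psi|H_N-E_N|G\Psi\rangle=\int|\nabla G|^2\Psi^2$ with $H_{N-1}\ge E_{N-1}\ge E_N-\mu$. This gives a Schrödinger inequality of the type of Ref. [17]:

$$
N\int\Big[|\nabla_1(G\Psi)|^2+\sum_{k>1}U_B(\mathbf x_1-\mathbf x_k)G^2\Psi^2\Big]\le\int n\,\big(\mu G^2+|\nabla G|^2\big). \tag{C1}
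$$

On a cubic cell of side $h\ge1$ containing a point $\mathbf y$,

$$
\int f^2\le Ch^3\int\big[|\nabla f|^2+U_B(\mathbf x-\mathbf y)f^2\big].
$$

Indeed, the Sobolev-Poincaré inequality $\|f-\bar f\|_6\le C\|\nabla f\|_2$ is independent of $h$. Used in a fixed neighbourhood of $\mathbf y$, it bounds $\bar f^2$ by a constant times the integral on the right. The ordinary Poincaré inequality controls $f-\bar f$.

Tile the cube with cells whose volume is a small constant multiple of $1/\mu$. Boson 1 then has energy at least $4\mu$ in Eq. (C1), unless it is alone in its cell. Each cell holds at most one lone boson, so

$$
3\mu\int nG^2\le\int n|\nabla G|^2+4\mu\sum_{\rm cells}\max_{\rm cell}G^2. \tag{C2}
$$

Define $I(y)=y^{-2}\int_{y<|\mathbf x|<2y}n$. With $G=\min\{1,(|\mathbf x|/L-1)_+\}\,e^{-|\mathbf x|/\xi}$, the sum over cells is $O(\mu\xi^3)$, and Eq. (C2) gives

$$
I(\xi/2)\le C\,[I(L)+1/\xi]. \tag{C3}
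$$

Next let $u(s)^2=\oint_{|\mathbf x|=s}n$, and take $G$ radial and supported in $r<s<\xi$. By the Cauchy-Schwarz inequality, the left side of Eq. (C1) is at least $\int[(Gu)']^2ds$. Hence $\int(G^2u)'u'\le\mu\int G^2u^2$, which means that $u''+\mu u\ge0$ weakly wherever $u>0$. The maximum principle then gives, for $r<s_-<s<s_+<\xi$,

$$
u(s)\le\frac{u(s_-)\sin[(s_+-s)/\xi]+u(s_+)\sin[(s-s_-)/\xi]}{\sin[(s_+-s_-)/\xi]}.
$$

By averaging, choose $s_-\in(r,2r)$ with $u(s_-)^2\le rI(r)$, and $s_+\in(\xi/2,\xi)$ with $u(s_+)^2\le\xi I(\xi/2)$. Integrating $u^2$ over $L<s<2L$ gives

$$
I(L)\le C\Big[\frac rLI(r)+\frac L\xi I(\xi/2)\Big].
$$

Together with Eq. (C3) and $L\ll\xi$, this yields

$$
I(L)\le C\Big[\frac rLI(r)+\mu L\Big]. \tag{C4}
$$

#### 2. Lower bound

The following localisation is standard [18]. For any state and any function $0\le\chi\le1$, there is a Fock-space state $\Gamma_\chi$ whose reduced density matrices are the original ones multiplied by $\chi$ in every argument. It is the output of a beam splitter with transmission amplitude $\chi(\mathbf x)$.

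Write $K[\Gamma]$ for the expectation of $H-\mu N$. Choose $\chi^2+\eta^2=1$, with $\chi=1$ for $|\mathbf x|<L$, $\chi=0$ for $|\mathbf x|>2L$, and gradients $O(1/L)$. Splitting $\Psi$ into $\Gamma_\chi$ and $\Gamma_\eta$ raises the kinetic energy by $\int n(|\nabla\chi|^2+|\nabla\eta|^2)$, and can only lower the repulsion. The state $\Gamma_\eta$ does not feel the impurities, so $K[\Gamma_\eta]\ge\Omega_0$. Therefore

$$
E(r)\ge K[\Gamma_\chi]-CI(L). \tag{C5}
$$

Regard $\Gamma_\chi$ as a state in infinite space, and apply Eq. (A4) with

$$
\psi_*=\psi_0+\frac1{\sqrt{L^2+x^2}}+\frac\sigma{\sqrt{r^2+x^2}},\qquad \sigma=C_2\frac rL\le1.
$$

One has

$$
-\nabla^2\psi_*=\frac{3L^2}{(L^2+x^2)^{5/2}}+\frac{3\sigma r^2}{(r^2+x^2)^{5/2}}.
$$

Outside the balls $\psi_*\le C/b$. Since $b\gg\lambda$, the first term exceeds $\mu\psi_*$ for $x<2L$. The second exceeds $c\sigma r^{-2}\psi_*$ for $r<x<2r$. As also $\mu\le r^{-2}$, admissible choices are

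$$
P=\mu\,\mathbf 1_{x<2L}+\frac{c\sigma}{r^2}\,\mathbf 1_{r<x<2r},\qquad t=t(0)_++\frac{C(\sigma+\delta)}r.
$$

Equations (A4), (C4) and (C5) give

$$
E(r)\ge-\frac{t(0)_+^2}{g}-\frac{C(\delta+\sigma)\lambda}{r^2}+\Big(c\sigma-C\frac rL\Big)I(r)-C\mu L.
$$

For a large enough constant $C_2$, the coefficient of $I(r)$ is nonnegative. This is the required lower bound.

#### 3. Upper bound

Average a ground state without impurities over translations. Its density $n$ is uniform, and Eq. (C2) with $G=1$ shows that $n\le C\mu$. Localise this state with a function $\eta$ that vanishes for $|\mathbf x|<2L$ and equals one for $|\mathbf x|>3L$.

The repulsion does not increase. The kinetic energy increases by at most $n\int|\nabla\eta|^2$, because the cross term is proportional to $\nabla n=0$. At most $CnL^3$ bosons are removed on average. Thus

$$
K[\Gamma_\eta]\le\Omega_0+CnL+C\mu nL^3\le\Omega_0+C\mu L.
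$$

Insert the cluster of Appendix B.3 in the cavity, where it is out of range of the other bosons. Its contribution to $K$ is at most the value (B4). Together with the lower bound, this proves

$$
E(r)=-\frac1g\Big(\frac1r+\frac1a\Big)_+^2+O\Big[\Big(\delta+\frac rL\Big)\frac\lambda{r^2}\Big].
$$

For one impurity, keep the same lengths $r,b,L$, and omit the second ball and the second term of Eq. (5). Then $t(0)=1/a$, and the terms $t^2/g$, $2\nu t$ and $g\nu^2$ are halved. All other steps are unchanged. This gives $E^{(1)}=-(1/a)_+^2/2g$ with the same error, and completes the proof of Eq. (7).

### D. Effective theory

This appendix is a formal low-energy expansion. It is not used in the proofs above.

#### 1. Scale of the logarithm

Let $A_j$ be the boson field times $\sqrt{4\pi}\,s_j$, in the limit $s_j\to0$. At imaginary frequency $\omega$, the even and odd combinations of $A_1$ and $A_2$ have the inverse propagators

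$$
D_\pm=\kappa-\frac1a\mp\frac{e^{-\kappa r}}r,\qquad \kappa=\sqrt{-i\omega},\quad {\rm Re}\,\kappa>0.
$$

The only marginal interaction is $\frac12g_0\sum_j|A_j|^4$. With a frequency cutoff $\omega_c$, two bosons of total energy $-k^2$ at one unitary impurity have the scattering amplitude

$$
\frac1T=\frac1{g_0}+\int_{-\omega_c}^{\omega_c}\frac{d\omega}{2\pi}\frac1{\sqrt{\omega^2+k^4/4}}\simeq\frac1{g_0}+\frac1\pi\ln\frac{4\omega_c}{k^2}.
$$

Define $\ell$ by the large-$R$ form $\varphi\varphi\ln(R/\ell)$ of their zero-energy wave function. Matching to $K_0(kR)$ puts the formal pole of $T$ at $k=2e^{-\gamma}/\ell$, so

$$
\frac1{g_0}=-\frac1\pi\ln\big(e^{2\gamma}\ell^2\omega_c\big). \tag{D1}
$$

For two unitary impurities, the saddle point is $g_0|A_j|^2=1/r$. Fluctuations about it acquire a normal self-energy $2/r$ and an anomalous one $1/r$. The normal-ordered Gaussian integral gives

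$$
E=-\frac1{g_0r^2}+\sum_\pm\int_0^{\omega_c}\frac{d\omega}{2\pi}\ln\Big[1-\frac1{|rD_\pm+2|^2}\Big]. \tag{D2}
$$

The cutoff cancels between Eqs. (D1) and (D2). What remains is Eq. (8), with the same coefficient $2/\pi$ as in the proof, and

$$
J=\frac14\sum_\pm\int_0^\infty dy\,\Big\{\ln\Big[1-\frac1{|z+2\mp e^{-z}|^2}\Big]+\frac{\mathbf 1_{y>1}}y\Big\},\qquad z=\sqrt{-iy}. \tag{D3}
$$

The integrand is $O(y^{-3/2})$ at infinity and at most logarithmic at zero. Each further loop carries another power of $g$.

#### 2. Crossover to the Yukawa potential

Away from the impurities, the field $\sqrt n+A\psi_\kappa/\sqrt{4\pi}$ with $\kappa=\sqrt2/\xi$ solves the linearised Gross-Pitaevskii equation. At each impurity, the quartic interaction shifts $1/a$ to $1/a-gA^2$. The contact condition becomes

$$
gA^3-t(\sqrt2/\xi)A=\sqrt{4\pi n}.
$$

For one impurity and a constant coupling, a cubic condition of this kind appears in Ref. [19]. Integrating the Hellmann-Feynman relation $\partial E/\partial a^{-1}=-2A^2$ from weak coupling, at fixed $g$, gives Eq. (9).
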